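# A stalkwise proof of the groupoid representation of geometric theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following Butz and Moerdijk, Forssell proved that the classifying topos of a geometric theory with enough indexed models is the category of equivariant sheaves on its topological groupoid of models. He deduced a syntax–semantics duality. We prove the representation theorem by computing the counit of the classifying morphism on stalks. The key observation is that shifting names, as in Hilbert's hotel, is a continuous operation on models. The proof needs no elimination of parameters, openness of the groupoid, site of open subgroupoids, comparison lemma or descent theory. We also give a short proof of the duality.

## 1. The theorems

### Representation

Fix an infinite set $S$ of *names*. An *indexed set* is a quotient of a subset of $S$. We write $[i]$ or $[i]_M$ for the class of the name $i$ in $M$. Any assertion about $[i]$ includes the assertion that it is defined.

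A *theory* is a single-sorted geometric theory, in a signature of any size. A family of models is *enough* for $T$ if every geometric sequent true in all of them is provable in $T$.

Let $X$ be the set of $T$-models carried by indexed sets. Its topology is generated by the sets
$$\{M : M\models\theta([i_1],\dots,[i_n])\},$$
where $\theta$ is equality, a relation symbol, or the graph of a function symbol. Let $I$ be the set of isomorphisms between these models. Give it the coarsest topology for which the domain and codomain maps $d,c:I\to X$ are continuous and the sets
$$\langle i\mapsto j\rangle=\{g: g[i]=[j]\}$$
are open.

Then $\operatorname{Mod}(T)=(I\rightrightarrows X)$ is a topological groupoid. Indeed, the preimages of $\langle i\mapsto j\rangle$ under inversion, identity and composition are $\langle j\mapsto i\rangle$, $\{M:[i]=[j]\}$ and $\bigcup_k\langle k\mapsto j\rangle\times_X\langle i\mapsto k\rangle$.

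For a topological groupoid $G=(G_1\rightrightarrows G_0)$, let $\operatorname{Sh}(G)$ be the category of étale spaces over $G_0$ with a continuous action of $G$.

**Theorem A** ([F, §3]). *If $T$ has enough indexed models, its classifying topos $\mathbf{Set}[T]$ is equivalent to $\operatorname{Sh}(\operatorname{Mod}(T))$.*

### Duality

Let $\mathcal S$ be $\operatorname{Mod}$ of the empty theory in the empty signature, that is, the groupoid of indexed sets. Each $\operatorname{Mod}(T)$ lies over $\mathcal S$. Any topological groupoid $p:G\to\mathcal S$ over $\mathcal S$ carries a sheaf $A_G$ with stalks $p(x)$, the pullback of the tautological sheaf of §3.

Forssell's category $\mathcal T$ of theories has as objects the small geometric categories equipped with:

- an object $U$ and chosen distinct powers $U^n$;
- a class of monomorphisms, the *inclusions*, closed under identities and composition, such that every subobject contains exactly one inclusion and every object has exactly one inclusion into a power of $U$.

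Its morphisms are the geometric functors preserving these data strictly. Up to isomorphism, its objects are the syntactic categories of theories (§4). Let $\mathcal T_S$ be the full subcategory of those with enough indexed models.

Let $\operatorname{Form}(G)\in\mathcal T$ have as objects the stable open subsets of the fibre powers $A_G^n$, tagged by $n$, with the morphisms of $\operatorname{Sh}(G)$ between them. On morphisms, $\operatorname{Form}$ acts by pullback and $\operatorname{Mod}$ by taking reducts.

Finally, let $\mathbf{Sem}_S\subseteq\mathbf{Gpd}/\mathcal S$ be the full subcategory of those $p:G\to\mathcal S$ that are *open* (the map $c$, equivalently $d$, is open) and satisfy:

**(i)** Every arrow of $\mathcal S$ with codomain $p(y)$ lifts to an arrow with codomain $y$.

**(ii)** Let $N\subseteq G_1$ be open and closed under composition and inverses, and let $x\in d(N)$. Then there are an open set $W$ with $x\in W\subseteq d(N)$, and distinct names $i_1,\dots,i_n$ defined throughout $W$, such that $N$ contains every arrow between points of $W$ that sends each $[i_k]$ to $[i_k]$.

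**Theorem B** ([F, §4]). *The functor $\operatorname{Form}:\mathbf{Gpd}/\mathcal S\to\mathcal T^{\mathrm{op}}$ is left adjoint to $\operatorname{Mod}$. The adjunction restricts to one between $\mathbf{Sem}_S$ and $\mathcal T_S^{\mathrm{op}}$. There the counit components are isomorphisms, and the unit components are Morita equivalences, meaning that they induce equivalences of categories of equivariant sheaves.*

### Earlier proofs

Joyal and Tierney [JT] used descent to represent every Grothendieck topos by a localic groupoid; see [MW] for an exposition. Butz and Moerdijk [BM] represented toposes with enough points by topological groupoids. Theorem A is Forssell's logical form of their result.

Elementary proofs of variants are due to Awodey and Forssell [AF] for decidable coherent theories, Breiner [B] for coherent theories, and Chen [C1, C2] for countable theories. Wrigley [W] characterises the representing open groupoids of a theory and recovers Theorem A.

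These direct proofs, and that of [F], have two main parts. One is *elimination of parameters*: the orbit of a set definable with parameters is definable without them, so that stable open sets are definable. The other shows that the definable sheaves generate. In [F] the second part uses openness of $\operatorname{Mod}(T)$ and Moerdijk's site [M], and the comparison lemma then combines the two parts.

### What is new

The theorems are known. The proof is simplified in three ways.

1. **Elimination of parameters is removed from the proof of Theorem A.** The counit at a model turns out to be the map sending a local section to its germ. This one calculation replaces both parts and the comparison lemma. Definability of stable open sets becomes a corollary.
2. **Renaming is done continuously** (Lemma 2). The extension of an invariant section to a morphism is then given by a visibly continuous formula. Neither openness nor Moerdijk's site is needed.
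3. **Theorem B follows quickly.** The adjunction is a single bijection of hom-sets. The Morita equivalence is a second stalk calculation, which does not use condition (i).

Several ingredients are borrowed. The tautological model, the renaming of one model at a time, and the neighbourhoods in Lemma 4(a) appear in [F] and its predecessors. The link between invariant sections and morphisms goes back to [M] and is used in [AF, F]. Breiner [B] uses it, after proving the representation theorem, to compute the stalks of his structure sheaf. No result from these papers is assumed below.

## 2. Standard facts and a formal lemma

**Sheaves.** The following facts about $\operatorname{Sh}(G)$ are inherited directly from étale spaces.

- **(S1)** Finite limits and small colimits exist and are computed on stalks. Pullback along a continuous functor preserves them.
- **(S2)** Morphisms are open maps. Hence a stalkwise bijective morphism is invertible, subobjects are stable open subsets, and compatible morphisms glue along jointly surjective families.
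- **(S3)** Two continuous maps into an étale space, lying over the same map to the base, agree on an open set. A fibrewise map of étale spaces is continuous if and only if its graph is open in the fibre product.

In particular, geometric formulas are evaluated stalk by stalk. For a continuous section $s$ of a sheaf over an open set $W$, put
$$N_s=\{g:x\to y \mid x,y\in W,\ g\cdot s(x)=s(y)\}.$$
This set is open by (S3). It contains the identities of $W$ and is closed under composition and inverses.

**Syntax** [J, D1.4, D3.1]. The syntactic category $\mathcal C_T$ has as objects the formulas in context, up to renaming and provable equivalence. Its arrows are the provably functional relations. It is a small geometric category. The $T$-models in a geometric category correspond to the geometric functors $C\mapsto[\![C]\!]$ from $\mathcal C_T$ to it. The classifying topos $\mathbf{Set}[T]$ is the category of sheaves on $\mathcal C_T$, where a family covers when it is provably jointly surjective. Representable presheaves are sheaves.

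**The classifying adjunction.** A $T$-model $A$ in $\operatorname{Sh}(G)$ gives the usual tensor–hom adjunction $L\dashv R$ between $\mathbf{Set}[T]$ and $\operatorname{Sh}(G)$:
$$LF=\operatorname*{colim}_{(C,\ s\in F(C))}[\![C]\!],\qquad (RE)(C)=\operatorname{Hom}([\![C]\!],E).$$
Here $RE$ is a sheaf by (S2).

By (S1), the stalk $(LF)_x$ is the quotient of $\coprod_C F(C)\times[\![C]\!]_x$ by the relations $(\sigma^*s,w)\sim(s,\sigma w)$. Thus
$$(LF)_x=\operatorname*{colim}_{(C,\ w\in[\![C]\!]_x)}F(C).\tag{1}$$
This colimit is filtered, because $C\mapsto[\![C]\!]_x$ preserves finite limits. We call the class of $(s,w)$ the *germ* of $s$ at $w$. On stalks, the counit is evaluation:
$$\varepsilon_{E,x}:\operatorname*{colim}_{(C,\ w\in[\![C]\!]_x)}\operatorname{Hom}([\![C]\!],E)\longrightarrow E_x,\qquad (t,w)\mapsto t(w).\tag{2}$$

The next lemma is the familiar fact that a geometric morphism which is both a surjection and an inclusion is an equivalence.

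**Lemma 1.** *If the stalks of $A$ are enough for $T$, and all the maps (2) are bijective, then $L$ is an equivalence.*

*Proof.* The counit is invertible by (S2). By a triangle identity, $L$ sends the unit to an isomorphism. So it suffices to show that $L$ reflects isomorphisms.

Since the stalks of $A$ are enough, a family of arrows covers $C$ as soon as every point of $[\![C]\!]$ lies in the image of one of them. Let $u:F\to F'$ be bijective on germs.

If $s,s'\in F(C)$ and $us=us'$, then $s$ and $s'$ have the same germ at each $w\in[\![C]\!]$. So they agree after restriction along an arrow whose image contains $w$. These arrows cover $C$, so $s=s'$.

Likewise, every germ of an element of $F'(C)$ comes from $F$, so that element lies in the image of $u$ after restriction to a cover. An injective, locally surjective map of sheaves is an isomorphism. ∎

## 3. Proof of Theorem A

### The tautological model

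Let $A=\{(M,m):M\in X,\ m\in M\}$. Each name $i$ gives a section $M\mapsto[i]_M$ over an open subset of $X$. These sections cover $A$, and any two agree on an open set. Declaring them to be open embeddings therefore makes $A$ étale over $X$. Isomorphisms act on $A$ by application, and the action is continuous because the sets $\langle i\mapsto j\rangle$ are open.

Tuples of name sections cover the fibre power $A^n$. Hence, for $D\subseteq A^n$,
$$D\text{ is open}\iff\{M:([i_1],\dots,[i_n])\in D_M\}\text{ is open for all }i_1,\dots,i_n.\tag{3}$$
So the relations and the graphs of the functions are open. Thus $A$ is a $T$-model in $\operatorname{Sh}(\operatorname{Mod}(T))$ whose stalk at $M$ is $M$.

### Names as variables

A *condition* $\varphi$ is a geometric formula, up to provable equivalence, whose context $|\varphi|$ is a finite set of names. Listing the context in a fixed order makes $\varphi$ an object of $\mathcal C_T$, with
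$$[\![\varphi]\!]=\{(M,v)\mid v:|\varphi|\to M,\ M\models\varphi(v)\}.$$

Let $\langle\varphi\rangle$ be the set of $M\in X$ in which the valuation $i\mapsto[i]_M$ is defined on $|\varphi|$ and satisfies $\varphi$. It is open by (3), and this valuation is a continuous section
$$\tau_\varphi:\langle\varphi\rangle\to[\![\varphi]\!].$$
Put $K_\varphi=N_{\tau_\varphi}$. It consists of the isomorphisms between members of $\langle\varphi\rangle$ that send $[i]$ to $[i]$ for all $i\in|\varphi|$.

**Lemma 2 (Hilbert's hotel).** *The map*
$$q_\varphi:d^{-1}\langle\varphi\rangle\to[\![\varphi]\!],\qquad g\mapsto g\cdot\tau_\varphi(dg),$$
*has a continuous section $h$.*

*Proof.* Fix a bijection $\beta:S\setminus|\varphi|\to S$. Given $w=(M,v)\in[\![\varphi]\!]$, name the elements of $M$ afresh by
$$\nu_w(i)=\begin{cases}v(i)& \text{if } i\in|\varphi|,\\ [\beta(i)]_M& \text{if } i\notin|\varphi|\text{ and this is defined.}\end{cases}$$
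This is a partial surjection from $S$ to $M$. Transporting the structure of $M$ to the set of fibres of $\nu_w$ gives an indexed model $M'$ and an isomorphism
$$h(w):M'\to M,\qquad [i]\mapsto\nu_w(i).$$
By construction, $M'\in\langle\varphi\rangle$ and $q_\varphi h(w)=w$.

For continuity, first note that $ch$ is the projection to $X$. Each map $w\mapsto\nu_w(i)$ into $A$ is given by a coordinate projection or a name section, so it is continuous with open domain. The remaining subbasic open sets of $I$ pull back under $h$ to
$$\{w:M\models\theta(\nu_w(i_1),\dots,\nu_w(i_n))\}\quad\text{and}\quad\{w:\nu_w(i)=[j]_M\}.$$
These are open because $\theta$ and equality define open subsets of powers of $A$. ∎

For an equivariant sheaf $E$, let $\Gamma(\varphi,E)$ be the set of continuous sections of $E$ over $\langle\varphi\rangle$. Let $\Gamma^{\mathrm{inv}}(\varphi,E)$ be the subset of those $s$ with $K_\varphi\subseteq N_s$.

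**Lemma 3.** *The map $t\mapsto t\tau_\varphi$ is a bijection $\operatorname{Hom}([\![\varphi]\!],E)\to\Gamma^{\mathrm{inv}}(\varphi,E)$.*

*Proof.* If $t$ is equivariant, then $s=t\tau_\varphi$ is invariant. Since $w=q_\varphi h(w)$, it determines $t$ by
$$t(w)=h(w)\cdot s(dh(w)).$$
Conversely, for an invariant section $s$, this formula defines a continuous map $t$ over $X$. If $w=q_\varphi(g)$, then $h(w)^{-1}g\in K_\varphi\subseteq N_s$, and so $t(w)=g\cdot s(dg)$. Every $w$ has this form, so $t$ is equivariant. Taking $g$ to be an identity gives $t\tau_\varphi=s$. ∎

### The stalk calculation

Write $\psi\le\varphi$ if $|\psi|\supseteq|\varphi|$ and $T$ proves $\psi\vdash\varphi$. In that case $\langle\psi\rangle\subseteq\langle\varphi\rangle$ and $K_\psi\subseteq K_\varphi$. Forgetting the extra variables is then an arrow $\psi\to\varphi$ of $\mathcal C_T$ that carries $\tau_\psi$ to $\tau_\varphi$.

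For $M\in X$, let $\Phi_M=\{\varphi:M\in\langle\varphi\rangle\}$. This poset is downward directed, by conjunction.

**Lemma 4.** *Let $M\in X$, and let $\varphi$ range over $\Phi_M$.*

*(a) Every neighbourhood of $M$ contains some $\langle\varphi\rangle$. Every neighbourhood of $1_M$ contains some $K_\varphi$.*

*(b) The colimit (1) at $M$ can be computed over $\Phi_M$, using the pairs $(\varphi,\tau_\varphi(M))$.*

*Proof.* (a) By directedness it suffices to consider subbasic neighbourhoods. Those of $M$ have the form $\langle\varphi\rangle$. As for those of $1_M$, the sets $d^{-1}\langle\varphi\rangle$ and $c^{-1}\langle\varphi\rangle$ contain $K_\varphi$. If $1_M\in\langle i\mapsto j\rangle$, then the condition $i=j$ lies in $\Phi_M$, and $K_{i=j}\subseteq\langle i\mapsto j\rangle$.

(b) Take a pair $(C,w)$, say $C=\chi(y_1,\dots,y_n)$ and $w=([i_1],\dots,[i_n])$. The condition $\varphi=\chi(i_1,\dots,i_n)$, in context $\{i_1,\dots,i_n\}$, lies in $\Phi_M$. The equations $y_k=i_k$ define an arrow $\varphi\to C$ sending $\tau_\varphi(M)$ to $w$.

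Next, take any $\varphi\in\Phi_M$ and two arrows $\varphi\rightrightarrows C$ sending $\tau_\varphi(M)$ to $w$. Their equaliser is a condition $\psi\le\varphi$ in $\Phi_M$.

Since $\Phi_M$ is directed, the comma category over each $(C,w)$ is therefore nonempty and connected. This is the usual cofinality criterion [ML, IX.3]. ∎

*Proof of Theorem A.* For an equivariant sheaf $E$ and a model $M\in X$,
$$(LRE)_M\;\cong\;\operatorname*{colim}_{\varphi\in\Phi_M}\operatorname{Hom}([\![\varphi]\!],E)\;\cong\;\operatorname*{colim}_{\varphi\in\Phi_M}\Gamma^{\mathrm{inv}}(\varphi,E)\;\cong\;\operatorname*{colim}_{\varphi\in\Phi_M}\Gamma(\varphi,E)\;\cong\;E_M.$$

The first bijection is Lemma 4(b). The second is Lemma 3, under which the transition maps become restriction of sections.

The third map is a directed colimit of inclusions, so it is injective. It is surjective because every section $s$ becomes invariant after restriction: $N_s$ is a neighbourhood of $1_M$, so it contains some $K_\psi$ by Lemma 4(a).

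The fourth bijection is the description of a stalk by germs, since the sets $\langle\varphi\rangle$ form a neighbourhood base at $M$.

The composite sends $t$ to $t(\tau_\varphi(M))$, so it is $\varepsilon_{E,M}$. The stalks of $A$ are all the indexed models, and these are enough by hypothesis. By Lemma 1, $L$ is an equivalence. ∎

## 4. Proof of Theorem B

We first unwind the definition of $\mathcal T$. In any $\mathcal B\in\mathcal T$, objects correspond bijectively to subobjects of the powers $U^n$, and arrows correspond to functional relations. A geometric functor that is injective on subobjects reflects their order, and hence reflects functionality. Therefore:

$(*)$ *A morphism of $\mathcal T$ that is bijective on each $\operatorname{Sub}(U^n)$ is an isomorphism.*

Each $\mathcal C_T$ belongs to $\mathcal T$. A morphism $\mathcal C_T\to\mathcal B$ is exactly a $T$-model in $\mathcal B$ carried by $U$, because each formula must go to the inclusion representing its interpretation.

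Given $\mathcal B$, take one relation symbol for each subobject of each $U^n$, and let $T$ consist of the sequents true in $\mathcal B$. Then $\mathcal C_T\cong\mathcal B$ by $(*)$. So we may write every object of $\mathcal T$ as $\mathcal C_T$.

### 4.1. The adjunction

Fix $p:G\to\mathcal S$. Consider a family of $T$-model structures on the sets $p(x)$, for $x\in G_0$, such that every $p(g)$ is an isomorphism. Such a family is the same thing as a functor $f:G\to\operatorname{Mod}(T)$ over $\mathcal S$, not necessarily continuous.

The sets $f^{-1}\langle i\mapsto j\rangle=p^{-1}\langle i\mapsto j\rangle$ are open, so $f$ is continuous exactly when it is continuous on objects. Criterion (3) holds equally for $A_G$. By that criterion, continuity on objects says that the relations and the graphs of the functions are open in the powers of $A_G$. By (S3), this says that the family is a $T$-model carried by $A_G$. Hence
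$$\operatorname{Hom}_{\mathbf{Gpd}/\mathcal S}(G,\operatorname{Mod}(T))\;\cong\;\operatorname{Hom}_{\mathcal T}(\mathcal C_T,\operatorname{Form}(G)).\tag{4}$$

Explicitly, $f$ corresponds to $C\mapsto f^*[\![C]\!]$. Conversely, a morphism $F$ corresponds to the functor sending $x$ to the model $C\mapsto F(C)_x$.

The reduct functor of a morphism $\mathcal C_T\to\mathcal C_{T'}$ is continuous, since it corresponds to the composite $\mathcal C_T\to\mathcal C_{T'}\to\operatorname{Form}(\operatorname{Mod}(T'))$. The explicit descriptions show that (4) is natural in both variables. This proves the adjunction.

Its counit, read in $\mathcal T$, is $C\mapsto[\![C]\!]$. Its unit $\eta:G\to\operatorname{Mod}(\operatorname{Form}(G))$ satisfies
$$\eta^*[\![D]\!]\cong D\quad\text{naturally in }D\in\operatorname{Form}(G).\tag{5}$$

### 4.2. The adjunction restricts

Containment between subobjects of $A_G^n$ can be tested on stalks, and the stalks are indexed models. So $\operatorname{Form}(G)\in\mathcal T_S$.

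The groupoid $\operatorname{Mod}(T)$ satisfies (i) by transport of structure. For (ii), if $M\in d(N)$, then $1_M\in N$. By Lemma 4(a), $N$ contains some $K_\varphi$ with $\varphi\in\Phi_M$. Take $W=\langle\varphi\rangle$ and the names in $|\varphi|$.

For openness, consider the open sets $q_\varphi^{-1}(Z)$, where $\varphi$ is a condition and $Z\subseteq[\![\varphi]\!]$ is open. They are closed under binary intersection: use $\varphi\wedge\psi$ and pull both open sets back to $[\![\varphi\wedge\psi]\!]$. They include the generating open sets of $I$:

- for $d^{-1}\langle\varphi\rangle$, take $Z=[\![\varphi]\!]$;
- for $c^{-1}(V)$, take $\varphi=\top$ in the empty context and $Z=V$;
- for $\langle i\mapsto j\rangle$, take $\varphi=\top$ in context $\{i\}$ and let $Z$ be the image of the section $[j]$.

So they form a base. Since $q_\varphi$ is surjective, $c(q_\varphi^{-1}(Z))$ is the projection of $Z$ to $X$, which is open. Thus $\operatorname{Mod}(T)\in\mathbf{Sem}_S$.

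### 4.3. The counit is an isomorphism

Let $T$ have enough indexed models. Then $C\mapsto[\![C]\!]$ is injective on each $\operatorname{Sub}(U^n)$. By $(*)$, it remains to show that every stable open set $D\subseteq A^n$ is definable.

The maps (2) for the sheaf $D$ are surjective, so $D$ is a union of images of morphisms $[\![C]\!]\to A^n$. Up to isomorphism, $[\![-]\!]$ is the Yoneda embedding followed by the equivalence $L$, so it is full. Each of these morphisms is therefore defined by a formula $\sigma(\bar x,\bar y)$, and its image by $\exists\bar x\,\sigma$. The disjunction of the latter formulas defines $D$.

### 4.4. The unit is a Morita equivalence

Let $G$ be open and satisfy (ii), and write $\operatorname{Form}(G)=\mathcal C_T$. Then $A_G$ is a $T$-model whose stalks are enough. Let $L_G:\mathbf{Set}[T]\to\operatorname{Sh}(G)$ be the associated functor. We show that the maps (2) for this model are bijective.

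*Injectivity.* By filteredness, any two germs can be represented by morphisms $t,t':D\to E$ at the same pair $(D,w)$. If $t(w)=t'(w)$, then the equaliser of $t$ and $t'$ is an object of $\operatorname{Form}(G)$ containing $w$. So the germs agree.

*Surjectivity.* Given $e\in E_x$, choose a local section $s$ through $e$. Apply (ii) to $N_s$ and $x$ to obtain $W$ and $i_1,\dots,i_n$. Define
$$q:d^{-1}(W)\to A_G^n,\qquad q(g)=g\cdot([i_1],\dots,[i_n]).$$
This map is continuous, and its composite with the local homeomorphism $A_G^n\to G_0$ is the open map $c$. Hence $q$ is open. Its image $D$ is stable and open, so it belongs to $\operatorname{Form}(G)$.

If $q(g)=q(g')$, then $g^{-1}g'\in N_s$ by the choice of $W$ and the names. So
$$t(q(g))=g\cdot s(dg)$$
defines an equivariant map $t:D\to E$. It is continuous because $q$ is an open surjection onto $D$, and $t(q(1_x))=e$.

By Lemma 1, $L_G$ is an equivalence. By Theorem A, so is $L:\mathbf{Set}[T]\to\operatorname{Sh}(\operatorname{Mod}(T))$. Since $\eta^*$ preserves colimits, (5) gives $\eta^*L\cong L_G$. Hence $\eta^*$ is an equivalence. This completes the proof of Theorem B. ∎

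**Remark.** The arXiv version of [F] ends with a supplementary variant for coherent theories, which we do not treat. As stated there, it needs a restriction on the groupoid morphisms. Interpreting a propositional symbol as an infinite disjunction of independent propositional symbols gives, by (4), a morphism between model groupoids of coherent theories that no coherent interpretation induces. This does not affect Theorems A and B.
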